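\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\D}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Height of Beta-Splitting Trees\\ via a Single Fractional Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chorbadzhiyska, Minchev, and Savov showed that, for every $\beta>-2$, the
height $D_n^*$ of the continuous-time beta-splitting tree satisfies
\[
   \frac{D_n^*}{\log n}\longrightarrow\frac2{\phi_\beta(1)},
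   \qquad\text{in probability},
\]
with mixed Gumbel fluctuations, where $\phi_\beta$ is the Laplace exponent of
the tagged fragment. We give a short elementary proof of their theorem.
Binary splitting forces $2\phi_\beta(2)=3\phi_\beta(1)$, so the suitably
normalised sum of the $5/2$-th powers of the fragments decays exponentially
in mean. This one estimate controls both the additive martingale and the
error in a birthday approximation, and it gives a polynomial rate of
convergence. We also give a short proof of their residue expansion of the
potential measure, based for $\beta>0$ on Rouch\'e's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Aldous \cite{Al} proposed the beta-splitting trees, indexed by $\beta>-2$, as
models for the shapes of phylogenies. Their continuous-time version starts
from one block containing the labels $[n]=\{1,\dots,n\}$. Independently of the
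other blocks, a block with $m$ labels breaks into two uniformly chosen parts of
sizes $i$ and $m-i$ at rate
\[
   \frac12\binom mi B(i+\beta+1,m-i+\beta+1),
   \qquad\text{for }1\le i\le m-1,
\]
where $B$ is the beta function. The height of a leaf is the time at which its
label becomes a singleton, and the \emph{height of the tree}, $D_n^*$, is the
largest of these times. The total splitting rate of the block is
$\phi_\beta(m-1)$, where
\begin{equation}\label{eq:phi}
   \phi_\beta(z):=\int_0^1(1-s^z)s^{\beta+1}(1-s)^\beta\,\D s .
\end{equation}

The critical case $\beta=-1$ was studied by Aldous and Pittel \cite{AP}, who
bounded $D_n^*$ from above, and by Aldous and Janson \cite{AJ2,AJ3,AJ4}, who
asked for the limit of $D_n^*/\log n$ in \cite[Open Problem~3]{AJ2}.
Chorbadzhiyska, Minchev, and Savov \cite[Theorem~2.12]{CMS} found this limit
and the law of the fluctuations for every $\beta>-2$. Independently, Ma
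\cite{Ma} described the extremal separation times of general homogeneous
fragmentations. He also pointed out that the first-order result follows by
adapting earlier work of Joseph \cite{Jo}.

The proof in \cite{CMS} has four components: a convergence theorem for additive
martingales from \cite{BR}, a first and second moment argument for the law of
large numbers, the Chen--Stein bound of \cite{AGG}, and an estimate for the
largest fragment. Ma's proof of the limit law also goes through a Chen--Stein
approximation. The proof below uses none of these four components. From
fragmentation theory it takes only the three basic properties listed in
Section~\ref{sec:framework}.

Let us describe the argument. Write $S_q(t)$ for the sum of the $q$th powers of
the fragment masses at time $t$, and put $r=\phi_\beta(1)$. As in \cite{CMS},
we view $\{D_n^*\le t\}$ as the event of no collision in a birthday problem.
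Its conditional probability is close to $\exp(-\binom n2S_2(t))$, and we need
to control two errors:
\begin{itemize}
\item the error of this approximation, which is at most $n^3S_3(t)$;
\item the increments of the martingale $e^{rt}S_2(t)$, which are of order
      $e^{rt}S_4(t)^{1/2}$.
\end{itemize}
When $n^2$ is of order $e^{rt}$, both are bounded by constant multiples of
powers of
\[
   Y(t):=e^{5rt/4}S_{5/2}(t).
\]
Now, the first binary split of three labels separates exactly two of their
three pairs, so $2\phi_\beta(2)=3\phi_\beta(1)$. Hence $e^{qrt/2}S_q(t)$ has
mean one both for $q=2$ and for $q=3$. By strict concavity of $\phi_\beta$, its
mean decays exponentially for $q=5/2$, and both errors vanish.

The other principal result of \cite{CMS} is a residue expansion of the
potential measure of the tagged fragment, which extends the Mellin analysis of
\cite{AJ4}. For $\beta>0$, its proof there rests on a detailed location and
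count of the zeros of $\phi_\beta$. We replace this by Rouch\'e's theorem in a
small disc around each pole. This part is independent of the height theorem.
The number of nonreal zeros, studied in \cite[Theorem~2.8]{CMS}, is not needed
for the expansion, and we do not revisit it.

\section{Results}\label{sec:results}

We fix $\beta>-2$ and write $\phi$ for $\phi_\beta$. The trees for different
$n$ are the restrictions of a single homogeneous fragmentation, whose ranked
masses at time $t$ we denote by $\mathbf P(t)=(P_i(t))_{i\ge1}$.

\subsection{The height of the tree}

Put
\[
   r:=\phi(1)=B(\beta+2,\beta+2),\qquad
   S_q(t):=\sum_{i\ge1}P_i(t)^q,\qquad\text{and}\qquad
   W(t):=e^{rt}S_2(t).
\]
Our main aim is to prove the following statement. Apart from the error bound,
it is \cite[Theorem~2.12]{CMS}.

\begin{theorem}[Height of the tree]\label{thm:height}
For every $\beta>-2$, the process $W(t)$ converges almost surely and in $L^1$
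to a limit $W(\infty)$, which is almost surely positive and has mean one.
There is $\kappa=\kappa(\beta)>0$ such that, for every $x\in\mathbb R$, as
$n\to\infty$,
\begin{equation}\label{eq:gumbel}
   \P\bigl(rD_n^*-2\log n\le x\bigr)
   =\E\exp\Bigl(-\frac12e^{-x}W(\infty)\Bigr)+O_{\beta,x}(n^{-\kappa}).
\end{equation}
Moreover, $D_n^*/\log n\to2/r$ in probability.
\end{theorem}

\subsection{The residue expansion}

Let $D_n$ be the height of a uniformly chosen leaf, and let $U$ be the
potential measure of the subordinator with Laplace exponent $\phi$. Thus
$\int_{[0,\infty)}e^{-zx}U(\D x)=1/\phi(z)$ for $z>0$. Put
\[
   \mu:=\phi'(0)>0,\qquad \eta:=\lim_{z\to+\infty}\frac1{\phi(z)},
   \qquad\text{and}\qquad h_n:=\sum_{k=1}^n\frac1k.
\]
The function $\phi$ continues meromorphically to $\mathbb C$; see
\eqref{eq:series}. Let $\mathcal Z$ be the set of its zeros other than $0$. Let
$\mathcal S\subset\mathcal Z$ consist of the real simple zeros, and put
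$\mathcal E:=\mathcal Z\setminus\mathcal S$. For $\rho\in\mathcal E$, write the
principal part of $1/\phi$ at $\rho$ as $\sum_\ell d_{\rho,\ell}(z-\rho)^{-\ell}$.
The next statement combines the series representations in
\cite[Theorems~2.4, 2.5, and~2.9]{CMS}.

\begin{theorem}[Residue expansion]\label{thm:residue}
For every $\beta>-2$, the set $\mathcal Z$ lies in the open left half-plane and
$\mathcal E$ is finite. If $\beta<0$, then $\mathcal E$ is empty and $\phi'>0$
on $\mathcal S$. We have
\begin{align}
   \frac1{\phi(z)}&=\eta+\frac1{\mu z}
   +\sum_{\rho\in\mathcal E}\sum_\ell\frac{d_{\rho,\ell}}{(z-\rho)^\ell}
   +\sum_{s\in\mathcal S}\frac1{\phi'(s)(z-s)},\label{eq:pf}\\
   U(\D x)&=\eta\delta_0(\D x)+\Biggl[\frac1\mu
   +\sum_{\rho\in\mathcal E}\sum_\ell
        \frac{d_{\rho,\ell}\,x^{\ell-1}e^{\rho x}}{(\ell-1)!}
   +\sum_{s\in\mathcal S}\frac{e^{sx}}{\phi'(s)}\Biggr]\D x,\label{eq:U}
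\end{align}
and, for every $n\ge2$,
\begin{equation}\label{eq:mean}
   \E D_n=\frac{h_{n-1}}\mu-\frac{\phi''(0)}{2\mu^2}
   -\sum_{\rho\in\mathcal E}\sum_\ell\frac{d_{\rho,\ell}}{(\ell-1)!}
        \frac{\partial^{\ell-1}}{\partial\rho^{\ell-1}}B(-\rho,n)
   -\sum_{s\in\mathcal S}\frac{B(-s,n)}{\phi'(s)}.
\end{equation}
The three series over $\mathcal S$ converge absolutely. The first converges
locally uniformly on $\mathbb C\setminus\mathcal Z$, and the second locally
uniformly for $x>0$.
\end{theorem}

\section{Framework}\label{sec:framework}

Consider the homogeneous fragmentation of $\mathbb N$ without erosion in which
a fragment splits in proportions $(x,1-x)$ with intensity
$\nu(\D x)=x^\beta(1-x)^\beta\,\D x$ on $[1/2,1)$. Its restriction to $[n]$ has
the rates given in the introduction; see \cite{HMPW} and
\cite[Section~3.1]{CMS}. Folding \eqref{eq:phi} at $1/2$ gives
\begin{equation}\label{eq:phi-nu}
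   \phi(z)=\int_{[1/2,1)}\bigl[1-x^{z+1}-(1-x)^{z+1}\bigr]\,\nu(\D x).
\end{equation}
Let $(\mathcal F_t)$ be the filtration of the c\`adl\`ag process $\mathbf P$,
which starts from $(1,0,0,\dots)$. We use the following standard facts from
\cite[Chapters~2 and~3]{Be}.
\begin{itemize}
\item \emph{Paintbox.} For each $t$, we have $\sum_iP_i(t)=1$ almost surely.
Given $\mathbf P(t)$, the partition of $[n]$ at time $t$ is distributed as
follows: each label independently chooses box $i$ with probability $P_i(t)$,
and the blocks are the nonempty boxes.
\item \emph{Branching.} For each $t$, the process $(\mathbf P(t+s))_{s\ge0}$
can be realised as the decreasing rearrangement of
$(P_i(t)P^{(i)}_j(s))_{i,j\ge1}$. Here the $\mathbf P^{(i)}$ are independent
copies of $\mathbf P$, independent of $\mathcal F_t$.
\item \emph{Moments.} For $q\ge1$ and $t\ge0$,
\begin{equation}\label{eq:moments}
   \E S_q(t)=e^{-t\phi(q-1)}.
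\end{equation}
\end{itemize}

\section{Probabilistic arguments}\label{sec:prob}

This section contains the whole proof of Theorem~\ref{thm:height}. We twice use
the inequality $(\sum_iy_i)^\theta\le\sum_iy_i^\theta$, valid for $y_i\ge0$ and
$0<\theta\le1$.

\subsection{The fractional moment}

Recall that $Y(t)=e^{5rt/4}S_{5/2}(t)$.

\begin{lemma}[Exponential decay]\label{lem:Y}
We have $\E Y(t)=e^{-\delta t}$, where $\delta:=\phi(3/2)-5r/4>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
The formula for the mean is \eqref{eq:moments}. The integrand in
\eqref{eq:phi-nu} equals $2x(1-x)$ at $z=1$ and $3x(1-x)$ at $z=2$, so
$\phi(2)=3r/2$. It is also strictly concave in $z$, and therefore
\[
   \phi(3/2)>\frac{\phi(1)+\phi(2)}2=\frac{5r}4.\qedhere
\]
\end{proof}

\subsection{The martingale limit}

Bounding martingale increments by a fractional moment is a classical idea for
cascades and branching random walks \cite{KP,Bi}. Here $W(1)$ is bounded, so a
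conditional variance suffices. The positivity argument is the usual zero--one
argument for branching processes, a form of which appears in \cite{CMS}.

\begin{lemma}[Convergence of $W$]\label{lem:W}
The limit $W(\infty)$ exists almost surely, is almost surely positive, and has
mean one. There is $C=C(\beta)<\infty$ such that
\begin{equation}\label{eq:W-rate}
   \E|W(\infty)-W(t)|\le Ce^{-4\delta t/5},\qquad\text{for }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Put $w_i:=e^{rt}P_i(t)^2$. By the branching property,
\begin{equation}\label{eq:branch}
   W(t+s)=\sum_{i\ge1}w_iW^{(i)}(s),
\end{equation}
where the $W^{(i)}$ are independent copies of $W$, independent of
$\mathcal F_t$. Since $\E W(s)=1$ by \eqref{eq:moments}, $W$ is a nonnegative
right-continuous martingale, and so converges almost surely.

As $0\le W(1)\le e^r$, the conditional variance of $W(t+1)$ given
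$\mathcal F_t$ is at most $e^{2r}\sum_iw_i^2$. Hence
\[
   \E\bigl[\,|W(t+1)-W(t)|\bigm|\mathcal F_t\bigr]
   \le e^r\Bigl(\sum_iw_i^2\Bigr)^{1/2}
   \le e^r\Bigl(\sum_iw_i^{5/4}\Bigr)^{4/5}
   =e^rY(t)^{4/5}.
\]
By Jensen's inequality and Lemma~\ref{lem:Y}, the mean of the right-hand side
is at most $e^re^{-4\delta t/5}$. Summing over the times $t,t+1,\dots$ gives
\eqref{eq:W-rate}. In particular, $\E W(\infty)=1$.

It follows that $p:=\P(W(\infty)=0)<1$. Letting $s\to\infty$ in
\eqref{eq:branch} gives $W(\infty)\ge w_1W^{(1)}(\infty)+w_2W^{(2)}(\infty)$.
If $w_2=0$, there is only one fragment, so $S_2(t)=1$. This has probability at
most $\E S_2(t)=e^{-rt}$. Thus $p\le e^{-rt}+p^2$ for every $t$, which forces
$p=0$.
\end{proof}

\subsection{A birthday inequality}

The limit laws of the birthday problem with unequal probabilities were found by
Camarri and Pitman \cite{CP}. Up to a constant, the next bound is what
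\cite{AGG} gives for the probability of no collision. We prove it directly, by
adding one sample at a time.

\begin{lemma}[Birthday inequality]\label{lem:birthday}
Let $X_1,X_2,\dots$ be independent with common law $(p_i)_{i\ge1}$. Put
$s_2:=\sum_ip_i^2$ and $s_3:=\sum_ip_i^3$. Then, for every $n\ge1$,
\[
   \Bigl|\P(X_1,\dots,X_n\text{ are distinct})-e^{-\binom n2s_2}\Bigr|
   \le\frac12n^3s_3.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:birthday}]
Let $A_k$ be the event that $X_1,\dots,X_k$ are distinct, with $A_0$ the sure
event, and put $q_k:=\P(A_k)$. For $k\ge1$, let $C_k:=\{X_{k+1}=X_k\}$ and
$R_k:=A_{k-1}\setminus A_k$. On $A_k$, the sample $X_{k+1}$ can match at most
one earlier sample, so by symmetry
\[
   q_k-q_{k+1}=k\,\P(A_k\cap C_k).
\]
The event $C_k$ has probability $s_2$ and is independent of $A_{k-1}$, which is
the disjoint union of $A_k$ and $R_k$. Therefore
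\[
   \P(A_k\cap C_k)-s_2q_k=s_2\P(R_k)-\P(R_k\cap C_k).
\]
On $R_k$, the sample $X_k$ matches one of $k-1$ earlier samples. Also
$s_2^2\le s_3$ by the Cauchy--Schwarz inequality. A union bound thus places both
terms on the right in $[0,ks_3]$, and we obtain
\[
   |q_{k+1}-(1-ks_2)q_k|\le k^2s_3.
\]
Since $|e^{-y}-1+y|\le y^2/2$ for $y\ge0$, it follows that
$|q_{k+1}-e^{-ks_2}q_k|\le\frac32k^2s_3$. Iterating from $q_1=1$, and using
$e^{-ks_2}\le1$, we get
\[
   \Bigl|q_n-e^{-\binom n2s_2}\Bigr|
   \le\frac32s_3\sum_{k=1}^{n-1}k^2\le\frac12n^3s_3.\qedhere
\]
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The claims about $W$ are in Lemma~\ref{lem:W}. Fix $x\in\mathbb R$, and take $n$
large enough that $t:=(2\log n+x)/r$ is positive. We have $D_n^*\le t$ exactly
when the $n$ labels are in different blocks at time $t$. By the paintbox
property and Lemma~\ref{lem:birthday},
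\[
   \Bigl|\P\bigl(D_n^*\le t\mid\mathbf P(t)\bigr)-e^{-\binom n2S_2(t)}\Bigr|
   \le\min\{1,n^3S_3(t)\}
   \le\bigl(n^3S_3(t)\bigr)^{5/6}
   \le n^{5/2}S_{5/2}(t).
\]
Since $n^2=e^{rt-x}$, the last term equals $e^{-5x/4}Y(t)$, while
\[
   \binom n2S_2(t)=\frac12\Bigl(1-\frac1n\Bigr)e^{-x}W(t).
\]
Take expectations, and use Lemmas~\ref{lem:Y} and~\ref{lem:W} together with the
fact that $e^{-y}$ is $1$-Lipschitz on $[0,\infty)$. This gives
\[
   \Bigl|\P(D_n^*\le t)-\E\exp\Bigl(-\frac12e^{-x}W(\infty)\Bigr)\Bigr|
   \le e^{-5x/4}e^{-\delta t}
   +\frac12e^{-x}\Bigl(\frac1n+Ce^{-4\delta t/5}\Bigr),
\]
which is \eqref{eq:gumbel} with $\kappa=\min\{1,8\delta/(5r)\}$.

Finally, since $0<W(\infty)<\infty$ almost surely, the limit in
\eqref{eq:gumbel} tends to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$.
Hence $rD_n^*-2\log n$ is tight, and dividing by $r\log n$ gives the law of
large numbers.
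\end{proof}

\begin{remark}[Other binary fragmentations]
The density of $\nu$ played no role. The same proof applies to every nonzero
measure $\nu$ on $[1/2,1)$ with $\int(1-x)\,\nu(\D x)<\infty$, with $\phi$
defined by \eqref{eq:phi-nu} and $r=\phi(1)$.
\end{remark}

\section{Meromorphic analysis}\label{sec:analysis}

We turn to Theorem~\ref{thm:residue}. Write $(1-s)^\beta=\sum_{m\ge0}c_ms^m$ and
put $a_m:=m+\beta+2$. The coefficients satisfy $c_m=O(m^{-\beta-1})$, and they
are all positive if $\beta<0$. As in \cite{CMS}, termwise integration in
\eqref{eq:phi} gives
\begin{equation}\label{eq:series}
   \phi(z)=\sum_{m\ge0}c_m\Bigl(\frac1{a_m}-\frac1{z+a_m}\Bigr).
\end{equation}
This series defines a meromorphic function on $\mathbb C$ with
$\phi(\bar z)=\overline{\phi(z)}$. If $\Re z\ge0$ and $z\ne0$, then
$\Re(1-s^z)>0$ for almost every $s\in(0,1)$, so $\Re\phi(z)>0$ by
\eqref{eq:phi}. Thus $\mathcal Z$ lies in the open left half-plane.

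\subsection{Partial fractions}

\begin{lemma}[Expansion of $1/\phi$]\label{lem:pf}
The set $\mathcal E$ is finite, the identity \eqref{eq:pf} holds, and
\[
   K:=\sum_{s\in\mathcal S}\frac1{|s\phi'(s)|}<\infty.
\]
If $\beta<0$, then $\mathcal E$ is empty and $\phi'>0$ on $\mathcal S$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pf} for $\beta\ge0$]
In this case $\sum_m|c_m|<\infty$, so
\[
   \phi(z)=A-\sum_{m\ge0}\frac{c_m}{z+a_m},
   \qquad\text{where }A=\frac1\eta=B(\beta+2,\beta+1)>0.
\]
Let $\Delta_m$ be the open disc of radius $1/4$ centred at $-a_m$, and put
$g_m(z):=\phi(z)+c_m/(z+a_m)$. This function is holomorphic near
$\overline{\Delta_m}$. Dominated convergence, with the majorant $4|c_j|$ for the
$j$th term, gives
\begin{equation}\label{eq:dct}
   \phi(z)\to A\quad\text{as }z\to\infty\text{ outside }\bigcup_m\Delta_m,
   \qquad\text{and}\qquad
   \sup_{\overline{\Delta_m}}|g_m-A|\to0\quad\text{as }m\to\infty.
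\end{equation}
Hence, for all large $m$, we have $|\phi-A|\le A/2$ on $\partial\Delta_m$ and
$|g_m-A|\le A/2$ on $\overline{\Delta_m}$.

Fix such an $m$. By Rouch\'e's theorem, $(z+a_m)\phi(z)$ has as many zeros in
$\Delta_m$ as $A(z+a_m)$, namely one. So $\phi$ has at most one zero $s$ in
$\Delta_m$, counted with multiplicity. Such a zero is simple, and it is real by
conjugation symmetry. Since $1/g_m$ is holomorphic near $\overline{\Delta_m}$,
\[
   \frac1{|\phi'(s)|}
   =\biggl|\frac1{2\pi i}\oint_{\partial\Delta_m}
        \Bigl(\frac1\phi-\frac1{g_m}\Bigr)\D z\biggr|
   =\biggl|\frac1{2\pi i}\oint_{\partial\Delta_m}
        \frac{c_m\,\D z}{(z+a_m)\phi(z)g_m(z)}\biggr|
   \le\frac{4|c_m|}{A^2}.
\]
By \eqref{eq:dct}, all other zeros lie in a bounded set, so there are finitely
many of them. Therefore $\mathcal E$ is finite and
$\sum_{s\in\mathcal S}1/|\phi'(s)|<\infty$. In particular, $K<\infty$.

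The two sides of \eqref{eq:pf} are now meromorphic functions with the same
principal parts, so their difference is entire. For large $N$, the circle
$|z|=a_N+1/2$ avoids all the discs and stays at distance at least $1/4$ from
$\mathcal Z$. As $N\to\infty$, both sides tend to $\eta$ uniformly on these
circles, the left by \eqref{eq:dct} and the right by dominated convergence. By
the maximum principle, the difference is zero.
\end{proof}

For negative $\beta$ we use the classical Stieltjes representation, which is
essentially the argument of \cite{CMS}. It states the following; see
\cite[Section~3]{Berg}. Suppose that $f$ is holomorphic on
$\mathbb C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and satisfies
$\Im f\le0$ on the upper half-plane. Then
\[
   f(z)=f(+\infty)+\int_{[0,\infty)}\frac{\omega(\D y)}{z+y}
\]
for a positive measure $\omega$ with $\int(1+y)^{-1}\omega(\D y)<\infty$.

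\begin{proof}[Proof of Lemma~\ref{lem:pf} for $\beta<0$]
By \eqref{eq:series}, $\Im\phi(z)=\Im z\sum_mc_m|z+a_m|^{-2}$, and every $c_m$ is
positive. Thus $\mathcal Z\subset(-\infty,0)$, and $f=1/\phi$ has the
representation above. The function $f$ is holomorphic and real at every real
point outside the discrete set $\mathcal Z\cup\{0\}$. By the Stieltjes
inversion formula, $\omega$ is therefore carried by $-\mathcal Z\cup\{0\}$.
Hence every pole $s$ of $f$ is simple, with residue
$1/\phi'(s)=\omega(\{-s\})>0$. The representation is then \eqref{eq:pf}, and the
integrability of $\omega$ gives $K<\infty$.
\end{proof}

\subsection{The potential measure and the mean height}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
For $s\in\mathcal S$, the ratio $|s|/|z-s|$ is bounded uniformly in $s$ and
locally uniformly in $z\notin\mathcal Z$. Moreover, $|s|e^{sx}\le1/x$ and
$|s|B(-s,n)\le1$. All the convergence claims thus follow from $K<\infty$. The
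same bound allows us to take the Laplace transform of the right-hand side of
\eqref{eq:U} term by term. The result is \eqref{eq:pf}, so \eqref{eq:U} holds by
uniqueness of Laplace transforms.

For the mean height we use finite differences, as in Rice's method \cite{FS}.
The paintbox property gives $\P(D_n\le t)=\E\sum_iP_i(t)(1-P_i(t))^{n-1}$.
Expanding the power, applying \eqref{eq:moments}, and integrating
$\P(D_n>t)$ over $t$, we obtain
\[
   \E D_n=\sum_{k=1}^{n-1}(-1)^{k-1}\binom{n-1}k\frac1{\phi(k)}.
\]
The function $F(z):=1/\phi(z)-1/(\mu z)$ is holomorphic at $0$, with
$F(0)=-\phi''(0)/(2\mu^2)$. Since
$\sum_{k=1}^{n-1}(-1)^{k-1}\binom{n-1}k/k=h_{n-1}$, it follows that
\[
   \E D_n=\frac{h_{n-1}}\mu+F(0)-\sum_{k=0}^{n-1}(-1)^k\binom{n-1}kF(k).
\]
Insert \eqref{eq:pf} in the last sum. The constant $\eta$ cancels because
$n\ge2$. For $\Re\rho<0$,
\[
   \sum_{k=0}^{n-1}(-1)^k\binom{n-1}k\frac1{k-\rho}
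   =\int_0^1y^{-\rho-1}(1-y)^{n-1}\,\D y=B(-\rho,n),
\]
and differentiating this identity in $\rho$ treats the poles of higher order.
This proves \eqref{eq:mean}.
\end{proof}

\begin{remark}[Truncation]
Let $\sigma>0$ be such that no point of $\mathcal E$ has real part $-\sigma$.
Then the zeros with real part at most $-\sigma$ contribute $O(n^{-\sigma})$ to
\eqref{eq:mean}. Indeed, as noted in \cite{CMS}, the quantity
$aB(a,n)=\prod_{j=1}^{n-1}j/(a+j)$ decreases in $a>0$, so the zeros in
$\mathcal S$ contribute at most $K\sigma B(\sigma,n)$ in absolute value. Each of
the finitely many other terms is $O(B(\sigma,n))$, by differentiation under the
beta integral, and $B(\sigma,n)=O(n^{-\sigma})$. This recovers the asymptotic
expansions of $\E D_n$ in \cite[Theorems~2.5 and~2.10]{CMS}.
\end{remark}

\end{document}
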